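\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A finite energy construction of discretely self-similar solutions to the Navier--Stokes equations with data in $L^2_{loc}(\R^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chae and Wolf that every solenoidal, discretely self-similar field in $L^2_{loc}(\R^3)$ is the initial value of a discretely self-similar local Leray solution with projected pressure. Our approximate solutions start from rest and receive the initial velocity one annulus at a time. They have finite energy, and the ordinary energy inequality produces them as fixed points in a ball of $L^2(\R^3)$.

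\smallskip
\noindent{\bf keywords:} Navier--Stokes equations, discretely self-similar solutions, period map, local energy inequality
\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem for the Navier--Stokes equations in $Q=\R^3\times(0,+\infty)$,
\begin{align}
\nabla\cdot u&=0, \label{div}\\
\partial_t u+(u\cdot\nabla)u-\Delta u&=-\nabla\pi, \label{ns}\\
u&=u_0\quad\text{on}\quad\R^3\times\{0\}, \label{ic}
\end{align}
with velocity $u$ and pressure $\pi$. Fix $\lambda>1$, and let $D$ be the dilation $(Df)(x)=\lambda f(\lambda x)$. The initial velocity is called discretely self-similar ($\lambda$-DSS) if $Du_0=u_0$, and a time dependent field is called $\lambda$-DSS if $u(t)=D(u(\lambda^2t))$ for $t>0$. For data of finite energy, global weak solutions go back to Leray \cite{Leray}. The partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN} concerns suitable weak solutions, which obey the local energy inequality
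\begin{equation}
(\partial_t-\Delta)\frac{|u|^2}{2}+|\nabla u|^2+\nabla\cdot\Big(\frac{|u|^2}{2}u+\pi u\Big)\le 0
\label{lei}
\end{equation}
in the sense of distributions. A nonzero $\lambda$-DSS datum has infinite energy. Moreover, in the absence of a uniqueness theorem, the symmetry of the solution does not follow from that of the datum and has to be built into the construction. For large self-similar data this was first achieved by Jia and \v{S}ver\'ak \cite{JS}. Tsai \cite{Tsai} treated $\lambda$ close to $1$, and Bradshaw and Tsai \cite{BT17} treated all $\lambda$-DSS data in $L^{3,\infty}(\R^3)$. Lemari\'e-Rieusset \cite{LR} covered self-similar data in $L^2_{loc}(\R^3)$. The general case of $\lambda$-DSS data in $L^2_{loc}(\R^3)$ was settled by Chae and Wolf \cite{CW18}.

The known proofs of this last result follow two routes. On the first, one solves a linear system with a prescribed DSS drift and data of infinite energy, proves uniqueness and stability for it, applies a fixed point theorem to the mollified drift, and removes the mollification. This is the route of \cite{CW18}, of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}, who develop the linear theory in weighted $L^2$ spaces, and of the later paper \cite{CW22}. On the second route, due to Bradshaw and Tsai \cite{BT19}, one starts from the existence theory of \cite{BT17}, approximates $u_0$ by DSS data in $L^{3,\infty}(\R^3)$, and passes to a further limit by means of a local estimate. Lai and Tsai \cite{LT} have recently extended it to coupled systems. The solutions of \cite{BT19,FL} satisfy \eqref{lei}.

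The proof given here needs neither a linear theory for infinite energy nor an earlier existence theorem for DSS solutions. We split $u_0=\sum_{k\in\Z}g_k$ into solenoidal pieces $g_k=D^{-k}g_0$ located at $|x|\sim\lambda^k$. We start the fluid from rest, and add $g_k$ to its velocity at the time $t_k=\var\lambda^{2k}$. Between these times it follows Leray's regularized system. The energy is then finite at every time, and discrete self-similarity reduces to the equation
\[
f=DSf+g_0\quad\text{in}\quad L^2(\R^3),
\]
where $S$ is the flow from $t_0$ to $t_1$. Since $S$ does not increase the $L^2$ norm and $D$ multiplies it by $\lambda^{-1/2}<1$, the right-hand side maps a ball into itself, whatever the size of $g_0$. As $\var\to0$, every impulse moves to $t=0$, and together they restore $u_0$. This single limit rests on a single differential inequality.

Several ingredients are borrowed. The decomposition of $u_0$ over annuli and a mollification radius proportional to $\sqrt t$ appear in \cite{CW18}. The weighted energy estimate that we use between the impulses, including the treatment of the pressure by a Muckenhoupt weight, is a form of the estimate in \cite{FL}. Finding periodic flows as fixed points of a period map is a classical idea (cf.\ Prodi \cite{Prodi}); in \cite{BT17} it is applied to Galerkin approximations in similarity variables. What we believe to be new is the replacement of the initial condition by impulses. No result of these papers is assumed below. Besides standard facts on Sobolev spaces and the heat equation, we use only the Stokes estimate \eqref{stokesest}, which underlies the definition of a solution, and the two classical theorems stated before the proof of Theorem \ref{approx}.

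We write $B_R$ for the ball of radius $R$ about the origin, $Q_R=B_R\times(0,R^2)$, and $\|\cdot\|_s$ for the norm of $L^s(\R^3)$. The subscript $\sigma$ indicates fields whose distributional divergence vanishes, and $C_w$ indicates weak continuity. Our matrix conventions are $(\nabla u)_{ij}=\partial_iu_j$ and $(b\otimes u)_{ij}=b_iu_j$. For a bounded $C^2$ domain $G\subset\R^3$ we set
\[
V^2(G\times(0,T))=L^\infty(0,T;L^2(G))\cap L^2(0,T;W^{1,2}(G)).
\]
This space is embedded in $L^{10/3}(G\times(0,T))$.

The notion of solution involves Wolf's local pressure projection \cite{Wolf}. Let $1<s<\infty$ and $F\in W^{-1,s}(G)$. By \cite{GSS}, the Stokes system
\[
-\Delta w+\nabla p=F,\qquad\nabla\cdot w=0\quad\text{in}\quad G
\]
has exactly one solution $(w,p)\in W^{1,s}_0(G)\times L^s(G)$ with $\int_Gp\,dx=0$, and
\begin{equation}
\|p\|_{L^s(G)}\le c(s,G)\|F\|_{W^{-1,s}(G)}.
\label{stokesest}
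\end{equation}
One defines $E_G^*(F)=\nabla p$.

\begin{rem}\label{proj}
By \eqref{stokesest}, $E^*_G$ is a bounded linear operator on $W^{-1,s}(G)$. Uniqueness shows that $E_G^*(F)$ does not depend on the choice of $s$, and that $E_G^*(\nabla p)=\nabla p$ for all $p\in L^s(G)$. Taking the divergence of the Stokes system gives $\nabla\cdot E^*_G(F)=\nabla\cdot F$.
\end{rem}

\begin{defin}[Chae and Wolf \cite{CW18}]\label{def}
A field $u\in L^2_{loc,\sigma}(\R^3\times[0,+\infty))$ is a {\it local Leray solution with projected pressure} of \eqref{div}--\eqref{ic} if it has the following properties for all bounded $C^2$ domains $G$ and all $0<T<+\infty$.
\begin{itemize}
\item[1.] $u\in V^2_\sigma(G\times(0,T))\cap C_w([0,T];L^2(G))$.
\item[2.] For all solenoidal $\varphi\in C_c^\infty(Q)$,
\[
\int_Q\big(-u\cdot\partial_t\varphi-u\otimes u:\nabla\varphi+\nabla u:\nabla\varphi\big)\,dxdt=0.
\]
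\item[3.] $\|u(t)-u_0\|_{L^2(G)}\to0$ as $t\to0^+$.
\item[4.] Put
\[
\nabla p_{h,G}=-E^*_G(u),\quad\nabla p_{1,G}=-E^*_G((u\cdot\nabla)u),\quad\nabla p_{2,G}=E^*_G(\Delta u),
\]
and $v_G=u+\nabla p_{h,G}$. For all nonnegative $\phi\in C_c^\infty(G\times(0,+\infty))$ and almost all $t>0$,
\begin{equation}
\begin{split}
&\frac12\int_G|v_G(t)|^2\phi(t)\,dx+\int_0^t\!\!\int_G|\nabla v_G|^2\phi\,dxds\\
&\le\frac12\int_0^t\!\!\int_G|v_G|^2\big(\partial_t\phi+\Delta\phi+u\cdot\nabla\phi\big)\,dxds\\
&\quad+\int_0^t\!\!\int_G(u\otimes v_G):\nabla^2p_{h,G}\,\phi\,dxds\\
&\quad+\int_0^t\!\!\int_G(p_{1,G}+p_{2,G})\,v_G\cdot\nabla\phi\,dxds.
\end{split}
\label{plei}
\end{equation}
\end{itemize}
\end{defin}

\begin{rem}
It is known that \eqref{lei} implies \eqref{plei}; see \cite[Remark 2.2]{CW22} and \cite{Kwon}. We include a proof in Appendix \ref{appB}. The operator $E_G^*$ plays no other part in the argument.
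\end{rem}

We shall prove the theorem of \cite{CW18}, together with the refinement from \cite{BT19} that the solution is suitable.

\begin{thm}\label{main}
Let $\lambda>1$, and let $u_0\in L^2_{loc,\sigma}(\R^3)$ be $\lambda$-DSS. Then \eqref{div}--\eqref{ic} has a $\lambda$-DSS local Leray solution with projected pressure $u$. In addition, there is a function $\pi$, belonging to $L^{3/2}(Q_R)$ for every $R>0$, such that \eqref{ns} and \eqref{lei} hold in the sense of distributions in $Q$.
\end{thm}

\section{Solutions of the regularized problem with impulses}

Choose a compactly supported field $a\in L^2_\sigma(\R^3)$ with $a=u_0$ in $B_1$ (see Lemma \ref{trunc}), and define
\[
a_k=D^{-k}a,\qquad g_k=a_k-a_{k-1}=D^{-k}g_0,\qquad k\in\Z.
\]
These fields are solenoidal and have compact support. From $Du_0=u_0$ and $\|Df\|_2=\lambda^{-1/2}\|f\|_2$ we get
\begin{equation}
a_k=u_0\ \text{ in }B_{\lambda^k},\qquad g_k=0\ \text{ in }B_{\lambda^{k-1}},\qquad\|g_k\|_2=\lambda^{k/2}\|g_0\|_2.
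\label{pieces}
\end{equation}
We work with the weight
\[
\omega(x)=(1+|x|^2)^{-1/3},\qquad\text{which satisfies}\qquad|\nabla\omega|\le\omega^2\le\omega\le1.
\]
By \eqref{pieces},
\begin{equation}
K:=\sum_{k\in\Z}\|\omega g_k\|_2\le\|g_0\|_2\sum_{k\in\Z}\lambda^{k/2}\min\big\{1,\lambda^{-2(k-1)/3}\big\}<+\infty.
\label{K}
\end{equation}
In particular $\omega a_k$ is a Cauchy sequence in $L^2(\R^3)$ as $k\to+\infty$, and \eqref{pieces} identifies its limit. Since also $\|a_k\|_2=\lambda^{k/2}\|a\|_2$, we have
\begin{equation}
\lim_{k\to+\infty}\|\omega a_k-\omega u_0\|_2=0,\qquad\lim_{k\to-\infty}\|a_k\|_2=0.
\label{ends}
\end{equation}

Fix a nonnegative $\rho\in C^\infty_c(B_1)$ with integral $1$, and let $\rho_\delta(x)=\delta^{-3}\rho(x/\delta)$. Leray's regularized system with radius $\delta>0$ is
\begin{equation}
\begin{gathered}
\partial_tu+\nabla\cdot(b\otimes u)-\Delta u=-\nabla\pi,\\
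b=\rho_\delta*u,\qquad\pi=\sum_{i,j}\mathcal R_i\mathcal R_j(b_iu_j),
\end{gathered}
\label{reg}
\end{equation}
where the $\mathcal R_i$ are the Riesz transforms. By a solution on a compact interval $I$ we mean a distributional solution in $C(I;L^2_\sigma(\R^3))\cap L^2(I;W^{1,2}(\R^3))$.

\begin{thm}\label{approx}
Let $0<\var\le1$ and $t_k=\var\lambda^{2k}$, $k\in\Z$. There is a $\lambda$-DSS field $u:(0,+\infty)\to L^2_\sigma(\R^3)$ with the following properties.
\begin{itemize}
\item[1.] On $[t_k,t_{k+1})$ it agrees with a solution of \eqref{reg} on $[t_k,t_{k+1}]$ with radius $\delta=\var\lambda^k$. Moreover,
\begin{equation}
u(t_k)-u(t_k^-)=g_k,\qquad\lim_{t\to0^+}\|u(t)\|_2=0.
\label{jump}
\end{equation}
\item[2.] Let $b$ and $\pi$ be given on each $[t_k,t_{k+1})$ by \eqref{reg}. For every $R>0$,
\begin{equation}
\begin{split}
\sup_{0<t\le R^2}\|u(t)\|_{L^2(B_R)}&+\|\nabla u\|_{L^2(Q_R)}\\
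&+\|b\|_{L^3(Q_R)}+\|\pi\|_{L^{3/2}(Q_R)}\le C(R).
\end{split}
\label{local}
\end{equation}
\item[3.] Let $J_k=\|\omega u(t_k)\|_2^2-\|\omega u(t_k^-)\|_2^2$. Then $|J_k|\le C_0\|\omega g_k\|_2$ whenever $t_k\le T_0$, and
\begin{equation}
\|\omega u(t)\|_2^2+\int_0^t\|\nabla(\omega u)\|_2^2\,ds\le\sum_{t_k\le t}J_k+C_0t,\qquad0<t\le T_0.
\label{weighted}
\end{equation}
\end{itemize}
The constants $T_0\in(0,1]$ and $C_0$ depend only on $K$, and $C(R)$ depends only on $R$, $\lambda$ and $K$. None of them depends on $\var$.
\end{thm}

We begin with the facts about \eqref{reg} that the proof requires. They are classical (cf.\ \cite{Leray}).

\begin{lem}\label{leray}
Let $\delta>0$ and $I=[s_0,s_1]$. For each $f\in L^2_\sigma(\R^3)$ the system \eqref{reg} has a unique solution on $I$ with $u(s_0)=f$, and $\|u(t)\|_2\le\|f\|_2$ on $I$. If $\phi$ is smooth and bounded together with its first derivatives, then $t\mapsto\int|u|^2\phi\,dx$ is absolutely continuous, and
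\begin{equation}
\begin{split}
&\frac12\frac{d}{dt}\int_{\R^3}|u|^2\phi\,dx+\int_{\R^3}\nabla u:\nabla(\phi u)\,dx\\
&\qquad=\int_{\R^3}\Big[\frac{|u|^2}{2}\partial_t\phi+\Big(\frac{|u|^2}{2}b+\pi u\Big)\cdot\nabla\phi\Big]dx.
\end{split}
\label{energy}
\end{equation}
The map $f\mapsto u(s_1)$ is weakly sequentially continuous on $L^2_\sigma(\R^3)$.
\end{lem}

\begin{proof}
{\it 1. Existence and uniqueness.} Since $\|b\|_\infty\le\|\rho_\delta\|_2\|u\|_2$, the map $u\mapsto\nabla\cdot(b\otimes u)+\nabla\pi$ is a bounded quadratic map from $L^2_\sigma$ to $W^{-1,2}_\sigma$. The energy estimate for the heat equation and the contraction principle therefore give a unique solution on an interval whose length depends only on $\delta$ and on a bound for $\|f\|_2$. It satisfies $\partial_tu\in L^2_tW^{-1,2}_x$, so we may test \eqref{reg} with $\phi u$. As $\nabla\cdot b=\nabla\cdot u=0$, this gives \eqref{energy}. The choice $\phi=1$ yields
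\[
\|u(t)\|_2^2+2\int_{s_0}^t\|\nabla u\|_2^2\,ds=\|f\|_2^2,
\]
so the solution extends to all of $I$.

{\it 2. Weak continuity.} Let $f_n\rightharpoonup f$. The corresponding solutions $u_n$ are bounded in the Hilbert space
\[
W=L^2(I;W^{1,2}_\sigma(\R^3))\cap W^{1,2}(I;W^{-1,2}(\R^3))\hookrightarrow C(I;L^2_\sigma(\R^3)).
\]
Consider any subsequence that converges weakly in $W$, with limit $u$. By the Aubin--Lions lemma it converges strongly in $L^2(B_R\times I)$ for all $R$. Hence $(\rho_\delta*u_n)\otimes u_n\to(\rho_\delta*u)\otimes u$ in $L^1_{loc}$, and also weakly in $L^2(\R^3\times I)$, where these products are bounded. It follows that the pressures converge weakly in $L^2$ and that $u$ solves \eqref{reg}. Evaluation at a given time is a bounded linear map from $W$ to $L^2$, so $u(s_0)=f$ and $u_n(s_1)\rightharpoonup u(s_1)$. By uniqueness, $u$ does not depend on the subsequence, and the claim follows.
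\end{proof}

We also use two classical theorems. The first is the Schauder--Tychonoff theorem \cite{Tych}: a weakly sequentially continuous map of a closed ball of a separable Hilbert space into itself has a fixed point. (Such a ball is convex, and it is compact and metrizable in the weak topology.) The second is the boundedness of the Riesz transforms on $L^s(\mu\,dx)$ for $1<s<\infty$ and $\mu$ in the Muckenhoupt class $A_s$ \cite[Chapter V]{Stein}. The weight $\omega^3$ is comparable to $\min\{1,|x|^{-2}\}$, a minimum of two $A_1$ weights on $\R^3$. Thus $\omega^3\in A_1\subset A_{3/2}$, and
\begin{equation}
\|\omega^2\mathcal R_i\mathcal R_jF\|_{3/2}\le c\|\omega^2F\|_{3/2},\qquad F\in L^2(\R^3).
\label{cz}
\end{equation}

\begin{proof}[Proof of Theorem \ref{approx}]
{\it 1. Construction.} Let $S$ be the map $f\mapsto u(t_1)$ of Lemma \ref{leray} for $I=[t_0,t_1]$ and $\delta=\var$. Set
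\[
\Phi(f)=DSf+g_0,\qquad f\in L^2_\sigma(\R^3).
\]
Then $\Phi$ is weakly sequentially continuous, and
\[
\|\Phi(f)\|_2\le\lambda^{-1/2}\|f\|_2+\|g_0\|_2.
\]
Hence $\Phi$ maps the closed ball of radius $r=\|g_0\|_2/(1-\lambda^{-1/2})$ about $0$ into itself, and has a fixed point $f$ there. Let $w$ be the solution on $[t_0,t_1]$ with $w(t_0)=f$, and define
\[
u(x,t)=\lambda^{-k}w(\lambda^{-k}x,\lambda^{-2k}t)\quad\text{for}\quad t_k\le t<t_{k+1},\quad k\in\Z.
\]
By scaling, $u$ solves \eqref{reg} on the $k$-th interval with radius $\var\lambda^k$. The fields $u$ and $b$ are $\lambda$-DSS, and $\pi(x,t)=\lambda^2\pi(\lambda x,\lambda^2t)$. Furthermore,
\[
u(t_k)-u(t_k^-)=D^{-k}f-D^{-(k-1)}Sf=D^{-k}(f-DSf)=g_k,
\]
and $\|u(t)\|_2\le\lambda^{k/2}r$ on $[t_k,t_{k+1})$. This proves the first assertion.

{\it 2. The estimate between the impulses.} Put $z=\omega u$. Let $0<t\le1$ with $t_k<t<t_{k+1}$. Then
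\begin{equation}
\delta=\var\lambda^k=\sqrt{\var t_k}\le\sqrt{\var t},
\label{radius}
\end{equation}
so $\delta\le1$. Since $|\nabla\log\omega|\le1$, we have $\omega(x)\le3\omega(y)$ for $|x-y|\le1$, and therefore $|\omega b|\le3\rho_\delta*|z|$. Together with \eqref{cz}, this gives
\begin{equation}
\|\omega b\|_3\le3\|z\|_3,\qquad\|\omega^2\pi\|_{3/2}\le c\|z\|_3^2.
\label{bpi}
\end{equation}
Here and below $c$ denotes absolute constants. We take $\phi=\omega^2$ in \eqref{energy} and note that
\[
\nabla u:\nabla(\omega^2u)=|\nabla z|^2-|\nabla\omega|^2|u|^2\ge|\nabla z|^2-|z|^2,\qquad|\nabla\omega^2|\le2\omega^3.
\]
H\"older's inequality and \eqref{bpi} then yield
\[
\frac12\frac{d}{dt}\|z\|_2^2+\|\nabla z\|_2^2\le\|z\|_2^2+c\|z\|_3^3.
\]
By interpolation and Sobolev's inequality,
\begin{equation}
\|z\|_3^3\le c\|z\|_2^{3/2}\|\nabla z\|_2^{3/2}.
\label{gn}
\end{equation}
Set $N=(1+\|z\|_2^2)^{1/2}$. Young's inequality now gives an absolute constant $c_0\ge1$ such that
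\begin{equation}
\frac{d}{dt}\|z\|_2^2+\|\nabla z\|_2^2\le c_0N^6\quad\text{for almost all }t\in(0,1).
\label{ode}
\end{equation}

{\it 3. Summation over the impulses.} By \eqref{ode}, $N'\le c_0N^5$ between the times $t_k$. By \eqref{jump} and the triangle inequality, $N(0^+)=1$ and $N(t_k)-N(t_k^-)\le\|\omega g_k\|_2$. Integrating from $t_j$ to $t$ and letting $j\to-\infty$, we obtain
\[
N(t)\le1+K+c_0\int_0^tN^5\,ds,\qquad0<t\le1.
\]
The right-hand side is continuous in $t$, because $N$ is bounded on $(0,1]$ for fixed $\var$. Until it reaches $2+K$, it is at most $1+K+c_0(2+K)^5t$. Consequently
\[
N(t)\le2+K\quad\text{for}\quad0<t\le T_0:=c_0^{-1}(2+K)^{-5}.
\]
For $t_k\le T_0$ it follows that
\[
|J_k|\le\big(\|z(t_k)\|_2+\|z(t_k^-)\|_2\big)\|\omega g_k\|_2\le2(2+K)\|\omega g_k\|_2.
\]
Integrating \eqref{ode} in the same way, we obtain the third assertion with $C_0=c_0(2+K)^6$.

The right-hand side of \eqref{weighted} is at most $C_0(K+1)$. In view of \eqref{gn} and \eqref{bpi}, this bounds the four quantities in \eqref{local}, taken over $B_1\times(0,T_0]$, in terms of $K$. Given $R$, choose $m\in\Z$ with $\lambda^{-m}R\le\sqrt{T_0}$. The map $(x,t)\mapsto(\lambda^{-m}x,\lambda^{-2m}t)$ sends $B_R\times(0,R^2]$ into $B_1\times(0,T_0]$. Thus \eqref{local} follows from the scaling laws of $u$, $b$ and $\pi$.
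\end{proof}

\section{Proof of Theorem \ref{main}}

Let $u^\var,b^\var,\pi^\var,J_k^\var$ be given by Theorem \ref{approx}. The times $t_k=\var\lambda^{2k}$ depend on $\var$, whereas $a_k$ and $g_k$ do not. There are three steps: we let $\var\to0$ in the equation, then in the local energy identity, and finally in \eqref{weighted}, which gives the initial condition.

\medskip
{\it 1. The equation.} By \eqref{local}, $u^\var$ is bounded in $V^2(Q_R)$, and so in $L^{10/3}(Q_R)$, for every $R$. Hence
\[
H^\var=\nabla u^\var-b^\var\otimes u^\var-\pi^\var\,{\rm Id}
\]
is bounded in $L^{3/2}(Q_R)$. Let $\psi\in C_c^\infty(\R^3)$ be a vector field and let $t_k\le t<t_{k+1}$. We test \eqref{reg} with $\psi$ and integrate from $t_j$ to $t$, where $j<k$. The jumps add up to $g_{j+1}+\dots+g_k=a_k-a_j$. Letting $j\to-\infty$ and using \eqref{ends} and \eqref{jump}, we find
\begin{equation}
\int_{\R^3}u^\var(t)\cdot\psi\,dx=\int_{\R^3}a_k\cdot\psi\,dx-\int_0^t\!\!\int_{\R^3}H^\var:\nabla\psi\,dxds.
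\label{weakeps}
\end{equation}
By a diagonal argument we select a sequence $\var\to0$ along which $H^\var\rightharpoonup H$ and $\pi^\var\rightharpoonup\pi$ in $L^{3/2}(Q_R)$ for all $R$. All limits in $\var$ are taken along this sequence.

For fixed $t>0$, the index $k$ in \eqref{weakeps} tends to $+\infty$ as $\var\to0$. So eventually $a_k=u_0$ on the support of $\psi$, and the right-hand side converges. By \eqref{local} there is therefore a field $u(t)$ such that
\begin{equation}
u^\var(t)\rightharpoonup u(t)\quad\text{in}\quad L^2(B_R)\quad\text{for all }R>0,\ t>0.
\label{pointwise}
\end{equation}
With $u(0):=u_0$, we have for all $t\ge0$
\begin{equation}
\int_{\R^3}u(t)\cdot\psi\,dx=\int_{\R^3}u_0\cdot\psi\,dx-\int_0^t\!\!\int_{\R^3}H:\nabla\psi\,dxds.
\label{weak}
\end{equation}
By \eqref{pointwise}, $u$ is solenoidal and $\lambda$-DSS, and $u(t)$ is bounded in $L^2(B_R)$ for $0\le t\le R^2$. Then \eqref{weak} shows that $u\in C_w([0,R^2];L^2(B_R))$. Dominated convergence in $t$ gives $u^\var\rightharpoonup u$ in $L^2(Q_R)$, and so, by \eqref{local}, $\nabla u^\var\rightharpoonup\nabla u$ in $L^2(Q_R)$. Property 1 of Definition \ref{def} follows.

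The embedding $L^2(B_R)\hookrightarrow W^{-1,2}(B_R)$ is compact. Hence \eqref{pointwise} and dominated convergence give $u^\var\to u$ in $L^2(0,R^2;W^{-1,2}(B_R))$. By Ehrling's inequality
\[
\|f\|_{L^2(B_R)}\le\eta\|f\|_{W^{1,2}(B_R)}+c(\eta,R)\|f\|_{W^{-1,2}(B_R)},\qquad\eta>0,
\]
the convergence holds in $L^2(Q_R)$, and by the bound in $L^{10/3}(Q_R)$ it holds in $L^3(Q_R)$. Next, write
\[
b^\var-u=\rho_\delta*(u^\var-u)+(\rho_\delta*u-u),
\]
where $\delta=\delta(\var,t)\le\sqrt\var R$ for $t\le R^2$, as in \eqref{radius}. In $L^3(Q_R)$, the first term is bounded by $\|u^\var-u\|_{L^3(Q_{2R})}$, and the second tends to zero by dominated convergence in $t$. Thus
\begin{equation}
u^\var\to u,\quad b^\var\to u\quad\text{in}\quad L^3(Q_R)\quad\text{for all }R>0.
\label{strong}
\end{equation}
We conclude that $H=\nabla u-u\otimes u-\pi\,{\rm Id}$. By \eqref{weak}, the pair $(u,\pi)$ solves \eqref{ns} in the sense of distributions, which implies property 2.

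\medskip
{\it 2. The local energy inequality.} Let $\phi\in C_c^\infty(B_R\times(\tau,R^2))$ be nonnegative, where $\tau>0$. Suppose that $\var\le\tau(\lambda R)^{-2}$. If $t_k\ge\tau$, then $\lambda^{k-1}\ge R$, so $g_k=0$ in $B_R$ by \eqref{pieces}. Hence the function $t\mapsto\int|u^\var|^2\phi\,dx$ has no jumps, and integration of \eqref{energy} gives
\[
\int_Q|\nabla u^\var|^2\phi\,dxdt=\int_Q\Big[\frac{|u^\var|^2}{2}(\partial_t\phi+\Delta\phi+b^\var\cdot\nabla\phi)+\pi^\var u^\var\cdot\nabla\phi\Big]dxdt.
\]
The right-hand side converges by \eqref{strong} and the weak convergence of $\pi^\var$ in $L^{3/2}(Q_R)$. The left-hand side is weakly lower semicontinuous. This proves \eqref{lei}, and Lemma \ref{convert} gives property 4.

\medskip
{\it 3. The initial condition.} Now fix $k$ and take $t=t_k$ in \eqref{weakeps}. By H\"older's inequality the last term is $O(t_k^{1/3})$, and $t_k\to0$ as $\var\to0$. Together with \eqref{local}, this shows that $u^\var(t_k)\rightharpoonup a_k$ in $L^2(B_R)$ for all $R$. Since $g_k$ has compact support,
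\[
J_k^\var=\int_{\R^3}\omega^2\big(2u^\var(t_k)-g_k\big)\cdot g_k\,dx\ \longrightarrow\ \|\omega a_k\|_2^2-\|\omega a_{k-1}\|_2^2.
\]
Let $0<t\le T_0$. Every $k$ satisfies $t_k\le t$ once $\var$ is small, and the terms of the sum in \eqref{weighted} are dominated by $C_0\|\omega g_k\|_2$, which is summable by \eqref{K}. Dominated convergence and \eqref{ends} give
\[
\sum_{t_k\le t}J_k^\var\ \longrightarrow\ \sum_{k\in\Z}\big(\|\omega a_k\|_2^2-\|\omega a_{k-1}\|_2^2\big)=\|\omega u_0\|_2^2.
\]
From \eqref{weighted}, \eqref{pointwise} and lower semicontinuity we infer
\[
\|\omega u(t)\|_2^2\le\|\omega u_0\|_2^2+C_0t,\qquad0<t\le T_0.
\]
This bound and \eqref{weak} imply that $\omega u(t)\rightharpoonup\omega u_0$ in $L^2(\R^3)$ as $t\to0^+$. Since $\limsup_{t\to0^+}\|\omega u(t)\|_2\le\|\omega u_0\|_2$, the convergence is strong. This gives property 3, and Theorem \ref{main} is proved. \qed

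\appendix

\section{Truncation of solenoidal fields}

We cut off the vector potential given by the Poincar\'e lemma.

\begin{lem}\label{trunc}
For every $u_0\in L^2_{loc,\sigma}(\R^3)$ there is a field $a\in L^2_\sigma(\R^3)$, supported in $B_2$, with $a=u_0$ in $B_1$.
\end{lem}

\begin{proof}
Let $(Af)(x)=\int_0^1f(sx)\times sx\,ds$. By Minkowski's inequality,
\[
\|Af\|_{L^2(B_2)}\le\|f\|_{L^2(B_2)}\int_0^12s\cdot s^{-3/2}\,ds=4\|f\|_{L^2(B_2)}.
\]
If $f$ is smooth and solenoidal, then
\[
(\nabla\times Af)(x)=\int_0^1\frac{d}{ds}\big(s^2f(sx)\big)\,ds=f(x).
\]
Approximating $u_0$ by its mollifications, we get $\nabla\times Au_0=u_0$ in $B_2$. Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ in $B_1$. Then
\[
a=\nabla\times(\chi Au_0)=\chi u_0+\nabla\chi\times Au_0
\]
has the required properties.
\end{proof}

\section{Projected pressure for suitable weak solutions}\label{appB}

\begin{lem}\label{convert}
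Let $G$ be a bounded $C^2$ domain and $Z=G\times(0,T)$, $0<T<+\infty$. Suppose that $u\in V^2_\sigma(Z)\cap C_w([0,T];L^2(G))$ and $\pi\in L^{3/2}(Z)$ satisfy \eqref{ns} and \eqref{lei} in the sense of distributions in $Z$. Then \eqref{plei} holds for every nonnegative $\phi\in C_c^\infty(G\times(0,+\infty))$ and every $t\in(0,T)$.
\end{lem}

\begin{proof}
We abbreviate
\[
h=\nabla p_{h,G},\qquad v=u+h,\qquad p=p_{1,G}+p_{2,G},\qquad q=\pi-p.
\]
Since $(u\cdot\nabla)u=\nabla\cdot(u\otimes u)$ and $u\in L^3(Z)$, the estimate \eqref{stokesest} gives $p,q\in L^{3/2}(Z)$ and $p_{h,G}\in L^\infty(0,T;L^2(G))$. Equation \eqref{ns} holds in $L^{3/2}(0,T;W^{-1,3/2}(G))$. Applying $E^*_G$ to it and using Remark \ref{proj}, we get
\[
\partial_th=\nabla q,\qquad\nabla\cdot h=0.
\]
Thus $p_{h,G}$ and $q$ are harmonic in $x$ for almost every time. Let $G'\Subset G$. By the interior estimates for harmonic functions, $h$ and $\nabla h$ are bounded in $G'\times(0,T)$, $\partial_th\in L^{3/2}(G'\times(0,T))$, and $v\in C_w([0,T];L^2(G'))$.

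By mollification, the weak form of \eqref{ns} extends to all compactly supported test fields $\varphi$ with $\partial_t\varphi\in L^{3/2}(Z)$ and $\nabla\varphi\in L^3(Z)$. These include $\varphi=\zeta h$ with $\zeta\in C_c^\infty(Z)$, so we may multiply \eqref{ns} by $h$. Put
\[
\theta=\tfrac12|v|^2-\tfrac12|u|^2=u\cdot h+\tfrac12|h|^2.
\]
Using $\partial_th=\nabla q$, $\Delta h=0$ and $\nabla\cdot u=\nabla\cdot h=0$, we find that in the sense of distributions
\begin{align*}
h\cdot\partial_tu&=\partial_t\theta-\nabla\cdot(qv),\\
h\cdot(u\cdot\nabla)u&=\nabla\cdot(\theta u)-(u\otimes v):\nabla h,\\
-h\cdot\Delta u&=-\Delta\theta+|\nabla v|^2-|\nabla u|^2,\\
h\cdot\nabla\pi&=\nabla\cdot(\pi h).
\end{align*}
The left-hand sides add up to zero. We add the right-hand sides to \eqref{lei}. Since $\pi u+\pi h-qv=pv$, the result is
\[
(\partial_t-\Delta)\frac{|v|^2}{2}+|\nabla v|^2+\nabla\cdot\Big(\frac{|v|^2}{2}u+pv\Big)\le(u\otimes v):\nabla^2p_{h,G}.
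\]
Test this inequality with $\phi(x,s)\eta_n(s)$, where $\eta_n$ is smooth and nonincreasing, equal to $1$ for $s\le t-1/n$ and to $0$ for $s\ge t$. The weak continuity of $v$ gives
\[
\int_G|v(t)|^2\phi(t)\,dx\le\liminf_{n\to\infty}\int_0^t\big(-\eta_n'(s)\big)\int_G|v(s)|^2\phi(s)\,dxds.
\]
All other terms converge by dominated convergence, and \eqref{plei} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT17}
{\sc Z.~Bradshaw and T.-P.~Tsai}, {\em Forward discretely self-similar solutions of the Navier--Stokes equations II}, Ann. Henri Poincar\'e, 18 (2017), pp.~1095--1119.

\bibitem{BT19}
{\sc Z.~Bradshaw and T.-P.~Tsai}, {\em Discretely self-similar solutions to the Navier--Stokes equations with data in $L^2_{\rm loc}$ satisfying the local energy inequality}, Anal. PDE, 12 (2019), pp.~1943--1962.

\bibitem{CKN}
{\sc L.~Caffarelli, R.~Kohn, and L.~Nirenberg}, {\em Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math., 35 (1982), pp.~771--831.

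\bibitem{CW18}
{\sc D.~Chae and J.~Wolf}, {\em Existence of discretely self-similar solutions to the Navier--Stokes equations for initial value in $L^2_{loc}(\R^3)$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 35 (2018), pp.~1019--1039.

\bibitem{CW22}
{\sc D.~Chae and J.~Wolf}, {\em Existence of local suitable weak solutions to the Navier--Stokes equations for initial data in $L^2_{loc}(\R^3)$}, arXiv:2206.12115 (2022).

\bibitem{FL}
{\sc P.~G.~Fern\'andez-Dalgo and P.~G.~Lemari\'e-Rieusset}, {\em Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces}, Arch. Ration. Mech. Anal., 237 (2020), pp.~347--382.

\bibitem{GSS}
{\sc G.~P.~Galdi, C.~G.~Simader, and H.~Sohr}, {\em On the Stokes problem in Lipschitz domains}, Ann. Mat. Pura Appl. (IV), 167 (1994), pp.~147--163.

\bibitem{JS}
{\sc H.~Jia and V.~\v{S}ver\'ak}, {\em Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions}, Invent. Math., 196 (2014), pp.~233--265.

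\bibitem{Kwon}
{\sc H.~Kwon}, {\em The role of the pressure in the regularity theory for the Navier--Stokes equations}, arXiv:2104.03160 (2021).

\bibitem{LT}
{\sc C.-C.~Lai and T.-P.~Tsai}, {\em Discretely self-similar solutions to coupled fluid systems with locally $L^2$ data}, arXiv:2611.32897 (2026).

\bibitem{LR}
{\sc P.~G.~Lemari\'e-Rieusset}, {\em The Navier--Stokes Problem in the 21st Century}, CRC Press, Boca Raton, FL, 2016.

\bibitem{Leray}
{\sc J.~Leray}, {\em Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math., 63 (1934), pp.~193--248.

\bibitem{Prodi}
{\sc G.~Prodi}, {\em Qualche risultato riguardo alle equazioni di Navier--Stokes nel caso bidimensionale}, Rend. Sem. Mat. Univ. Padova, 30 (1960), pp.~1--15.

\bibitem{Stein}
{\sc E.~M.~Stein}, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, NJ, 1993.

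\bibitem{Tsai}
{\sc T.-P.~Tsai}, {\em Forward discretely self-similar solutions of the Navier--Stokes equations}, Comm. Math. Phys., 328 (2014), pp.~29--44.

\bibitem{Tych}
{\sc A.~Tychonoff}, {\em Ein Fixpunktsatz}, Math. Ann., 111 (1935), pp.~767--776.

\bibitem{Wolf}
{\sc J.~Wolf}, {\em On the local pressure of the Navier--Stokes equations and related systems}, Adv. Differential Equations, 22 (2017), pp.~305--338.

\end{thebibliography}

\end{document}
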